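\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[The norm formula for generalized derivations]{A short proof of the norm formula for generalized derivations into symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L57; 46L10; 46L52; 47B47}
\keywords{generalized derivation; unitary orbit; noncommutative symmetric space}

\begin{abstract}
Let $a,b$ be self-adjoint elements of a symmetrically normed space $E(\cM,\tau)$ of $\tau$-compact operators over an infinite semifinite factor $\cM$. Huang, Pliev, Sukochev and Xu recently computed the norm of the map $x\mapsto ax-xb$ from $\cM$ into $E(\cM,\tau)$. We give a short proof of their formula, assuming neither completeness, separability nor the Fatou property. The main point is that the norm does not change when infinite kernels are adjoined to $a$ and $b$. The same observation gives their formula for positive operators over properly infinite algebras.
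\end{abstract}
\maketitle

\section{Introduction}

Two operators $a,b$ on a Hilbert space $\cH$ determine the generalized derivation
$$\delta_{a,b}(x)=ax-xb,\qquad x\in B(\cH).$$
Its norm on $B(\cH)$ was found by Stampfli \cite{Stam}:
$$\norm{\delta_{a,b}}_{B(\cH)\to B(\cH)}=\min_{\lambda\in\mathbb C}\big(\norm{a-\lambda\one}_\infty+\norm{b-\lambda\one}_\infty\big).$$
For $a=b$, Zsid\'o \cite{Zsido} extended this to von Neumann algebras. Ber, Huang and Sukochev \cite{BHS} obtained a version with values in the predual when $a=b$ is self-adjoint.

If $a$ and $b$ lie in a norm ideal $J$ of compact operators, then $\delta_{a,b}$ maps $B(\cH)$ into $J$. The problem of computing $\norm{\delta_{a,b}}_{B(\cH)\to J}$ goes back to Fialkow and Loebl \cite[p.~577]{FL}. Its self-adjoint case was settled by Huang, Pliev, Sukochev and Xu \cite{HPSX}, and the purpose of this note is to give a simpler proof of their results. Below, $\mu(x)$ denotes the singular value sequence or function of $x$, and $x_\pm$ are the positive and negative parts of a self-adjoint $x$.

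\begin{theorem}[{\cite[Theorem 1.1]{HPSX}}]\label{ideal}
Suppose that $\cH$ is infinite-dimensional, and let $C_E\subset B(\cH)$ be the ideal associated with a symmetrically normed sequence space $E\subset c_0$. If $a,b\in C_E$ are self-adjoint, then
$$\norm{\delta_{a,b}}_{B(\cH)\to C_E}=\norm{(\mu(a_+)+\mu(b_-))\oplus(\mu(a_-)+\mu(b_+))}_E.$$
\end{theorem}

This is the discrete form of the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.2]{HPSX}}]\label{main}
Suppose that $\cM$ is an infinite factor with a faithful normal semifinite trace $\tau$, and that $E\subset S_0(0,\infty)$ is a symmetrically normed function space. If $a,b\in E(\cM,\tau)$ are self-adjoint, then
\begin{equation}\label{formula}
\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}=\norm{(\mu(a_+)+\mu(b_-))\oplus(\mu(a_-)+\mu(b_+))}_E.
\end{equation}
\end{theorem}

Most of the work in \cite{HPSX} goes into the lower bound. One would like to pair $a_+$ with $b_-$, and $a_-$ with $b_+$, in decreasing order. When the supports have different traces, whatever is left over should be paired with the kernel of the other operator, but that kernel may be trivial. In \cite[Lemma 4.2]{HPSX} this is handled by a division into cases according to the traces of the four supports. That argument also uses a reduction to continuous singular value functions, a lacunary choice of spectral pieces and estimates for dilations.

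We remove the obstacle before doing any pairing. Lemma \ref{absorb} shows that, for every isometry $w\in\cM$, the operator $waw^*$ is a limit of unitary conjugates of $a$ in the norm of $E(\cM,\tau)$. Hence we may assume that $a$ and $b$ have infinite kernels. After their spectra are rounded to a geometric progression, the pairing can be carried out exactly (Lemma \ref{match}). One construction covers all sizes of the supports and both types of factor.

Lemma \ref{absorb} holds in every properly infinite semifinite algebra. It therefore also replaces the separate construction in \cite[Section 5]{HPSX}, and gives the following result in a few lines. The equality for positive operators is \cite[Theorem 1.3]{HPSX}; for $B(\cH)$, the upper estimate in it is due to Kittaneh \cite{Kit}.

\begin{theorem}\label{second}
Suppose that $\cM$ is a properly infinite von Neumann algebra with a faithful normal semifinite trace $\tau$, and that $E\subset S_0(0,\infty)$ is a symmetrically normed function space. Then, for all $a,b\in E(\cM,\tau)$,
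$$\norm{\delta_{a,b}}_{\cM\to E(\cM,\tau)}\ge\norm{a\oplus b}_E.$$
Equality holds if $a$ and $b$ are positive.
\end{theorem}

Several of the ideas used here have a history. It is classical that two Hermitian matrices with given spectra are farthest apart when their eigenvalues are oppositely ordered \cite{Bhatia}. Hiai and Nakamura \cite{HN} used spectral scales to compute the largest $L_p$-distance between self-adjoint unitary orbits in semifinite factors. For compact normal operators in $B(\cH)$, closures of unitary orbits are related to conjugation by partial isometries in \cite[Section 4]{BL}, and Lemma \ref{absorb} is a statement of the same kind. Its proof moves each spectral piece of an operator to a place where the operator is much smaller, as is done in \cite{BS} and \cite{HPSX}. Our upper estimate follows the outline of \cite[Theorem 3.2]{HPSX}, with a change that makes \cite[Proposition 3.1]{HPSX} unnecessary.

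No result of \cite{HPSX} is used below. Apart from textbook facts, the only input is the theorem of Kalton and Sukochev \cite{KS} which underlies the triangle inequality in $E(\cM,\tau)$, and on which \cite{HPSX} also relies.

\section{Preliminaries}

Throughout, $\cM$ is a von Neumann algebra with identity $\one$, norm $\norm{\cdot}_\infty$ and a faithful normal semifinite trace $\tau$. Our general references are \cite{FK,LSZ} for singular values and \cite[Chapter 6]{KR} for the comparison of projections.

\subsection{$\tau$-measurable operators}
We write $S(\cM,\tau)$ for the $*$-algebra of $\tau$-measurable operators, and $e^x$ and $s(x)$ for the spectral measure and the support of a self-adjoint $x$. The singular value function of $x\in S(\cM,\tau)$ is
$$\mu(t;x)=\inf\{s\ge0:\tau(e^{|x|}(s,\infty))\le t\},\qquad t>0.$$
The operator $x$ is \emph{$\tau$-compact} if $\mu(t;x)\to0$ as $t\to\infty$, that is, if $\tau(e^{|x|}(s,\infty))<\infty$ for all $s>0$. For a function $f$ on $(0,\infty)$ or $\mathbb R$, with Lebesgue measure $m$, the function $\mu(f)$ is the decreasing rearrangement of $|f|$. The $\tau$-compact functions on $(0,\infty)$ form the space $S_0(0,\infty)$. Direct sums carry the sum of the traces, so the distribution function of $|x\oplus y|$ is the sum of those of $|x|$ and $|y|$.

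Put $K(t;x)=\int_0^t\mu(s;x)\,ds$. For a function $f$, this is the supremum of the integrals of $|f|$ over sets of measure $t$. Applying this to $\mu(x)\oplus\mu(y)$ gives
\begin{equation}\label{Ksum}
K(t;x\oplus y)=\sup\{K(t_1;x)+K(t_2;y):\ t_1,t_2\ge0,\ t_1+t_2=t\}.
\end{equation}
We also need the Ky Fan inequalities \cite[Theorems 3.3.3 and 3.3.4]{LSZ}
\begin{equation}\label{KyFan}
K(t;x+y)\le K(t;x)+K(t;y)\le K(2t;x+y),\qquad x,y\ge0.
\end{equation}
(In the atomless algebra $\cM\bar\otimes L_\infty(0,1)$, both follow from the formula $K(t;x)=\sup\{\tau(pxp):p\text{ a projection},\ \tau(p)\le t\}$. For the second, take the join of two projections.)

\subsection{Symmetric spaces}
A normed space $E\subset S_0(0,\infty)$ is \emph{symmetrically normed} if $f\in E$ and $\mu(g)\le\mu(f)$ imply $g\in E$ and $\norm g_E\le\norm f_E$. We abbreviate $\norm{\mu(x)}_E$ to $\norm x_E$ for any operator or function $x$. With this norm,
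$$E(\cM,\tau)=\{x\in S(\cM,\tau):\mu(x)\in E\}$$
is a normed space \cite{KS}, in which $\norm{x^*}_E=\norm x_E$ and $\norm{yxz}_E\le\norm y_\infty\norm x_E\norm z_\infty$ for $y,z\in\cM$. Sequence spaces $E\subset c_0$ and the ideals $C_E$ are defined in the same way.

The quantity $K(t;f)$ is finite for $f\in E$, even if $E$ is not complete. Indeed, the step function equal to $\mu(k/n;f)$ on $(\frac{k-1}n,\frac kn]$, $1\le k\le n$, lies below $\mu(f)$. Averaging its $n$ cyclic shifts gives $\norm{\frac1n\sum_{k}\mu(k/n;f)\chi_{(0,1]}}_E\le\norm f_E$, so these Riemann sums are bounded in $n$.

\begin{theorem}[Kalton--Sukochev]\label{KSthm}
Let $E$ be symmetrically normed and $f\in E$. If
$$\int_{2s}^t\mu(r;g)\,dr\le\int_s^t\mu(r;f)\,dr\qquad\text{whenever }0\le2s\le t,$$
then $g\in E$ and $\norm g_E\le\norm f_E$. The same holds for sequence spaces, with sequences viewed as step functions and $s,t$ integers.
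\end{theorem}

More precisely, \cite[Theorems 5.4 and 6.3]{KS} show that $(1-\varepsilon)g$, $0<\varepsilon<1$, is a finite convex combination of elements $h$ with $\mu(h)\le\mu(f)$, so completeness plays no role. See also \cite[Theorem 3.4.2 and Corollary 3.4.3]{LSZ} and \cite[Section 2]{SZ}.

For $a,b\in E(\cM,\tau)$, we write $\norm{\delta_{a,b}}$ for the norm of $\delta_{a,b}\colon\cM\to E(\cM,\tau)$. It is at most $\norm a_E+\norm b_E$. Since $\delta_{a,b}$ is linear in $(a,b)$, it follows that
\begin{equation}\label{Lip}
\big|\norm{\delta_{a,b}}-\norm{\delta_{a',b'}}\big|\le\norm{a-a'}_E+\norm{b-b'}_E.
\end{equation}

\subsection{Projections}
If $\cM$ is properly infinite, then its projections satisfy:
\begin{enumerate}
\item[(P1)] if $r$ and $\one-q$ are finite, then $r\preccurlyeq q$;
\item[(P2)] if $f\preccurlyeq\one-f$, then $\one-f\sim\one$.
\end{enumerate}
For (P1), any central projection $z$ with $zq\preccurlyeq zr$ is finite and hence zero, so the comparison theorem gives $r\preccurlyeq q$. For (P2), any central projection $z$ with $z(\one-f)$ finite is again finite and hence zero. Thus $\one-f$ is properly infinite and is a sum of two projections equivalent to itself, which gives $\one=f+(\one-f)\preccurlyeq\one-f$.

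If $\cM$ is an infinite factor, then the set $T$ of finite traces of projections is $[0,\infty)$ in type II. In type I it is $\{0,\kappa,2\kappa,\dots\}$, where $\kappa$ is the trace of a minimal projection. Comparability of projections gives the following.
\begin{enumerate}
\item[(P3)] Projections with the same finite trace are equivalent. If $t_1,t_2,\ldots\in T$ and $\sum_jt_j\le\tau(p)$, then $p$ has mutually orthogonal subprojections of traces $t_1,t_2,\dots$ (choose them one at a time).
\end{enumerate}

\section{Upper estimate for the norm of a generalized derivation}

The inequalities \eqref{KyFan} pass to direct sums by \eqref{Ksum}. We therefore form the direct sum first, and only then apply the usual subtraction argument (cf.\ \cite[Section 3]{SZ}).

\begin{proposition}\label{upper}
For any semifinite $\cM$ and any self-adjoint $a,b\in E(\cM,\tau)$,
$$\norm{\delta_{a,b}}\le\norm{f\oplus g}_E,\qquad\text{where }f=\mu(a_+)+\mu(b_-),\quad g=\mu(a_-)+\mu(b_+).$$
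\end{proposition}

\begin{proof}
The unit ball of $\cM$ is the norm-closed convex hull of the unitaries \cite{RD}, so it is enough to estimate $\delta_{a,b}(u)$ for a unitary $u$. We have $\delta_{a,b}(u)=cu$, where
$$c=x-y,\qquad x=a_++ub_-u^*\ge0,\qquad y=a_-+ub_+u^*\ge0.$$
With $p=s(c_+)$ we have $c_+=pcp\le pxp$, so $\mu(c_+)\le\mu(x)$. Likewise $\mu(c_-)\le\mu(y)$. Hence
$$\mu(\delta_{a,b}(u))=\mu(c_+\oplus c_-)\le\mu(x\oplus y).$$
By \eqref{KyFan}, $K(t;x)\le K(t;f)\le K(2t;x)$ and $K(t;y)\le K(t;g)\le K(2t;y)$ for all $t\ge 0$. Then \eqref{Ksum} gives
$$K(t;x\oplus y)\le K(t;f\oplus g)\le K(2t;x\oplus y).$$
Consequently, for $0\le2s\le t$,
$$K(t;x\oplus y)-K(2s;x\oplus y)\le K(t;f\oplus g)-K(s;f\oplus g).$$
By Theorem \ref{KSthm}, $\norm{\delta_{a,b}(u)}_E\le\norm{x\oplus y}_E\le\norm{f\oplus g}_E$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The first lemma allows us to enlarge kernels. When $E$ is not separable, this cannot in general be done by cutting off a tail of $a$. Instead we find a large projection $p$ such that $ap$ factors through a fixed element of $E(\cM,\tau)$, with a coefficient of small operator norm.

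\begin{lemma}\label{absorb}
Let $\cM$ be properly infinite, let $a\in E(\cM,\tau)$ and let $w\in\cM$ be an isometry. Then
$$\inf\{\norm{uau^*-waw^*}_E:\ u\in\cM\text{ unitary}\}=0.$$
\end{lemma}

\begin{proof}
Put $c=|a|+|a^*|$ and $e=s(c)$, so that $a=eae$. Since $c$ is $\tau$-compact, the projections
$$r_1=e^c(1/2,\infty),\qquad r_n=e^c(2^{-n},2^{-n+1}]\quad(n\ge2)$$
have finite traces, and their sum is $e$. The operator $d=\sum_n2^{-n}r_n$ satisfies $0\le d\le c$, so $d\in E(\cM,\tau)$. Fix $\varepsilon>0$.

{\bf Step 1.} \emph{There is a projection $p\sim e$ with $\norm{ap}_E,\norm{pa}_E\le\varepsilon\norm d_E$.}

Choose inductively projections $p_n\sim r_n$ with
$$p_n\le e^{|a|}[0,4^{-n}\varepsilon]\wedge e^{|a^*|}[0,4^{-n}\varepsilon]\wedge(\one-p_1-\dots-p_{n-1}).$$
This is possible by (P1), because the complement of the right-hand side has finite trace. Take $v_n\in\cM$ with $v_n^*v_n=r_n$ and $v_nv_n^*=p_n$. The strong sum $v=\sum_nv_n$ is a partial isometry from $e$ onto $p=\sum_np_n$.

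Since $\norm{av_n}_\infty\le4^{-n}\varepsilon$, the series $y=\sum_n2^nav_n$ converges in the norm of $\cM$, and $\norm y_\infty\le\varepsilon$. Moreover,
$$av=yd,$$
because multiplying either side on the right by $r_n$ gives $av_n$, and multiplying by $\one-e$ gives $0$. Therefore $\norm{ap}_E=\norm{ydv^*}_E\le\varepsilon\norm d_E$. The same argument with $a^*$ in place of $a$ gives $\norm{pa}_E=\norm{a^*p}_E\le\varepsilon\norm d_E$.

{\bf Step 2.} Let $a'=(\one-p)a(\one-p)$. Then
$$\norm{a-a'}_E=\norm{pa+(\one-p)ap}_E\le2\varepsilon\norm d_E.$$
Let $f$ be the range projection of $(\one-p)e$. Then $a'=fa'f$ and $f\preccurlyeq e\sim p\le\one-f$, so $\one-f\sim\one$ by (P2). The projection $\one-wfw^*$ dominates $w(\one-f)w^*$, so it too is equivalent to $\one$. Hence the partial isometry $wf$ extends to a unitary $u\in\cM$ with $uf=wf$. It follows that $ua'u^*=wa'w^*$, and
$$\norm{uau^*-waw^*}_E\le2\norm{a-a'}_E\le4\varepsilon\norm d_E.$$
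Since $d$ does not depend on $\varepsilon$, the lemma follows.
\end{proof}

\begin{cor}\label{stable}
Let $\cM$ be properly infinite. For all $a,b\in E(\cM,\tau)$ and all isometries $w_1,w_2\in\cM$,
$$\norm{\delta_{w_1aw_1^*,\,w_2bw_2^*}}=\norm{\delta_{a,b}}.$$
\end{cor}

\begin{proof}
If $w_1,w_2$ are unitary, then $\delta_{w_1aw_1^*,\,w_2bw_2^*}(x)=w_1\delta_{a,b}(w_1^*xw_2)w_2^*$, and the claim is clear. The general case follows from Lemma \ref{absorb} and \eqref{Lip}.
\end{proof}

Once the kernels are infinite, the lower estimate is a matter of matching eigenprojections.

\begin{lemma}\label{match}
Let $\cM$ be an infinite factor, and let $a,b\in E(\cM,\tau)$ be self-adjoint with $\tau(e^a\{0\})=\tau(e^b\{0\})=\infty$. Then $\norm{\delta_{a,b}}$ is at least the right-hand side of \eqref{formula}.
\end{lemma}

\begin{proof}
Define functions on $\mathbb R$ by
$$\alpha(t)=\begin{cases}\mu(t;a_+),&t>0,\\-\mu(-t;a_-),&t<0,\end{cases}\qquad
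\beta(t)=\begin{cases}-\mu(t;b_-),&t>0,\\ \mu(-t;b_+),&t<0.\end{cases}$$
The right-hand side of \eqref{formula} equals $\norm{\alpha-\beta}_E$. For Borel sets $B\subset\mathbb R\setminus\{0\}$ we have
\begin{equation}\label{distr}
m\{\alpha\in B\}=\tau(e^a(B)),\qquad m\{\beta\in B\}=\tau(e^b(B)),
\end{equation}
since these measures are finite and agree on $(s,\infty)$ and $(-\infty,-s)$ for all $s>0$.

Fix $\varepsilon>0$. Let $\varphi$ be the odd function on $\mathbb R$ equal to $(1+\varepsilon)^n$ on $[(1+\varepsilon)^n,(1+\varepsilon)^{n+1})$ for each $n\in\mathbb Z$. Its range $\Gamma$ is countable, and $|t-\varphi(t)|\le\varepsilon|t|$. In what follows, $(r,s)$ runs over $\Gamma^2\setminus\{(0,0)\}$. Put
$$t_{rs}=m\{\varphi(\alpha)=r,\ \varphi(\beta)=s\}<\infty.$$
These numbers belong to $T$, because in type I the functions $\alpha,\beta$ are constant on the intervals $(n\kappa,(n+1)\kappa)$. Furthermore,
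$$\sum_st_{rs}\le\tau\big(e^{\varphi(a)}\{r\}\big),\qquad\sum_rt_{rs}\le\tau\big(e^{\varphi(b)}\{s\}\big).$$
Indeed, at a nonzero point of $\Gamma$ there is equality by \eqref{distr}, and at $0$ the right-hand sides are infinite. By (P3), there are two families of mutually orthogonal projections
$$p_{rs}\le e^{\varphi(a)}\{r\},\qquad q_{rs}\le e^{\varphi(b)}\{s\},\qquad\tau(p_{rs})=\tau(q_{rs})=t_{rs},$$
and partial isometries $v_{rs}\in\cM$ from $q_{rs}$ onto $p_{rs}$. Set
$$v=\sum_{r,s}v_{rs},\qquad h=\sum_{r,s}(r-s)q_{rs}.$$
Then $v$ is a partial isometry. Away from $0$, the self-adjoint operator $h$ has the same distribution as $\varphi(\alpha)-\varphi(\beta)$; in particular it is $\tau$-measurable. We have
$$\varphi(a)v-v\varphi(b)=vh.$$
To see this, multiply on the right by $q_{rs}$: both sides give $(r-s)v_{rs}$. Both sides also vanish on $\one-v^*v$, because $v^*v=\sum q_{rs}$ commutes with $\varphi(b)$.

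Since $v^*vh=h$, we obtain
$$\norm{\delta_{\varphi(a),\varphi(b)}}\ge\norm{vh}_E=\norm h_E=\norm{\varphi(\alpha)-\varphi(\beta)}_E.$$
Finally, $\norm{x-\varphi(x)}_E\le\varepsilon\norm x_E$ for each of $x=a,b,\alpha,\beta$, while $\norm\alpha_E=\norm a_E$ and $\norm\beta_E=\norm b_E$. By \eqref{Lip} and the triangle inequality,
$$\norm{\delta_{a,b}}\ge\norm{\alpha-\beta}_E-2\varepsilon(\norm a_E+\norm b_E).$$
Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an isometry $w\in\cM$ with $\one-ww^*\sim\one$, and replace $a,b$ by $waw^*,wbw^*$. The left-hand side of \eqref{formula} is unchanged by Corollary \ref{stable}. The right-hand side is unchanged because $\mu(a_\pm)$ and $\mu(b_\pm)$ are. Both operators now vanish on $\one-ww^*$, which has infinite trace. Lemma \ref{match} and Proposition \ref{upper} give \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
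Take $\cM=B(\cH)$ with its standard trace. Every function whose $E$-norm occurs in Sections 3 and 4 is then constant on the intervals $(n,n+1)$, and so is a sequence. The preceding proof applies word for word, with the sequence version of Theorem \ref{KSthm} in Proposition \ref{upper}.
\end{proof}

\section{Proof of Theorem \ref{second}}

\begin{proof}[Proof of Theorem \ref{second}]
Since $\cM$ is properly infinite, it contains isometries $w_1,w_2$ with orthogonal ranges. Applying Corollary \ref{stable} and evaluating at $x=\one$, we get
$$\norm{\delta_{a,b}}=\norm{\delta_{w_1aw_1^*,\,w_2bw_2^*}}\ge\norm{w_1aw_1^*-w_2bw_2^*}_E=\norm{a\oplus b}_E.$$
If $a,b\ge0$, then Proposition \ref{upper} is the reverse inequality.
\end{proof}

\begin{remark}
For $E=L_1$, the lower bound in Theorem \ref{second} coincides with the trivial upper bound. Thus, if $\cM$ is properly infinite, then
$$\norm{\delta_{a,b}}_{\cM\to L_1(\cM,\tau)}=\norm a_1+\norm b_1$$
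for all $a,b\in L_1(\cM,\tau)$, self-adjoint or not. In particular, this is the answer to the question of Fialkow and Loebl when $J$ is the trace class.
\end{remark}

\end{document}
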